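# A ping-pong proof of Houdayer's theorems on prescribed fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houdayer realized every countable subgroup of $\mathbb R_+^*$ as the fundamental group of a crossed product $L(\mathbb F_\infty)\rtimes G$, and of the centralizer of a free product state. We give a short proof of both results in full generality. The main step locates a rigid subalgebra of a free product by averaging two word-length operators and taking a spectral projection. It uses neither malleability nor Popa's intertwining theorem.

## 1. Introduction

Von Neumann algebras have separable predual, and their given states are faithful and normal. The fundamental group of a II$_1$ factor $M$ is
$$\mathcal F(M)=\{\tau(e)/\tau(f): e,f\in M\text{ nonzero projections},\ eMe\cong fMf\}.$$

A II$_1$ factor $N$ is *w-rigid* if it has a diffuse von Neumann subalgebra $B$ with the following two properties.

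* *Rigidity.* If a sequence of normal, subunital, subtracial, completely positive maps on $N$ converges to the identity pointwise in $\|\cdot\|_2$, then it converges uniformly on the unit ball of $B$.
* *Quasi-regularity.* The $*$-algebra of those $y\in N$ for which $yB\subset\sum_k By_k$ and $By\subset\sum_k y_k'B$, for finitely many $y_k,y_k'\in N$, is weakly dense in $N$.

A countable group is *w-rigid* if it has an infinite normal subgroup with relative property (T).

**Theorem A.** *Let $(N,\tau)$ be a w-rigid II$_1$ factor. Let $(\mathcal A,\psi)$ be a von Neumann algebra with an almost periodic state whose centralizer $\mathcal A^\psi$ has the Haagerup property. Let $\Gamma\subset\mathbb R_+^*$ be the group generated by the eigenvalues of the modular operator of $\psi$. Then $M=(N*\mathcal A)^{\tau*\psi}$ is a II$_1$ factor and*
$$\Gamma\subset\mathcal F(M)\subset\Gamma\,\mathcal F(N).$$
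*In particular, $\mathcal F(M)=\Gamma$ if $\mathcal F(N)=\{1\}$.*

**Theorem B.** *Let $G$ be an ICC w-rigid group with $\mathcal F(L(G))=\{1\}$, and let $S\subset\mathbb R_+^*$ be a countable subgroup. There is a trace-preserving action of $G$ on $L(\mathbb F_\infty)$ such that $L(\mathbb F_\infty)\rtimes G$ is a II$_1$ factor with fundamental group $S$.*

These are the main results of Houdayer [Ho]. Theorem B is his Theorem 1.5, and we obtain it for the same actions. Theorem A contains his Theorem 1.6 and its general form, Theorem 5.10.

### Previous proofs

Popa [Po3] first showed that every countable subgroup of $\mathbb R_+^*$ is a fundamental group. Other families of factors were found by Ioana, Peterson and Popa [IPP]. Popa and Vaes [PV] and Deprez [De] also obtained uncountable proper subgroups.

The difficulty in Theorem A is to move a rigid subalgebra of a free product into one of the free factors. I know of two methods for this.

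The first is the word-reduction argument of [IPP, Theorem 4.3]. Peterson's approach through derivations [Pe] invokes it. Houdayer and Ueda [HU] rebuild it in the semifinite setting in order to treat arbitrary states.

The second, the shortest I know, is the argument of Vaes presented in [Ho, Theorem 5.6]. It uses a malleable deformation $(\alpha_t)$ with a reflection $\beta$. An intertwiner obtained at a small time is doubled repeatedly until $t=1$, with control of relative commutants ensuring that it stays nonzero. The conclusion then follows by contradiction from extensions of Popa's intertwining theorem.

### What is new

The contribution is a direct proof of this localization step, Proposition 3 below. The table shows what it replaces.

| Ingredient in [Ho] | Replacement here |
|---|---|
| Flow, reflection and doubling (Theorem 5.6) | One automorphism and one average |
| Popa's intertwining theorem and two extensions of it (Definition 4.2, Theorem 4.3, Proposition 4.4) | One spectral projection |
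| Basic construction, finite modules, polar decomposition of vectors (§2.2, Appendix) | Truncation of one density |
| Control of quasi-normalizers in amalgamated free products (Theorem 4.5) | Property (c) in Step 1, and Lemma 4 |
| A separate rigidity theory for crossed products (§3, Theorems 5.2 and 5.8) | Theorem B is deduced from Theorem A |

The auxiliary results of [Ho] on amalgamated products and on general malleable actions are not needed, and we do not reprove them.

The following picture motivates the proof. On a tree, consider the function $r^{d(o,\cdot)}$ with $0<r<1$. On each edge, one endpoint value is $r$ times the other. This relation survives averaging over an infinite group with bounded orbits, and the maximum of the average marks a fixed vertex.

Several ideas are borrowed. The automorphism in Section 2 is a variant of one in [IPP], and the kernel $r^d$ is Haagerup's [Ha]. The observation that right multiplication barely affects the first letter of a word is familiar from [JV] and [Oz]. Lemma 4 goes back to Popa [Po1], and the inclusion $\Gamma\subset\mathcal F(M)$ to Golodets and Nessonov [GN]. Applying the localization step twice, as we do in Section 4, follows [Po3] and [Ho].

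### Quoted results

Besides basic modular theory [Ta] and the construction of free products [VDN], we use only the following facts. The last is needed only for Theorem B.

* **(F1)** If $G$ is an ICC w-rigid group, then $L(G)$ is a w-rigid factor [Po2, Proposition 5.1].
* **(F2)** A nonzero corner of a w-rigid factor is w-rigid. Indeed, rigidity and quasi-regularity pass from $B\subset N$ to $eBe\subset eNe$ for projections $e\in B$ ([Po2, Proposition 4.7], [Po3, Lemma 3.5]).
* **(F3)** A w-rigid factor does not have the Haagerup property [Po2, Theorem 5.4]. For finite von Neumann algebras, this property passes to corners and to subalgebras [Jo]. Free group factors have it [Ha, Ch].
* **(F4)** The free Araki–Woods construction assigns a von Neumann algebra with a state to each orthogonal representation $U$ of $\mathbb R$, and it turns direct sums into free products. Suppose $U_t$ is a countable direct sum of planar rotations through the angles $t\log s_k$. Then the state is almost periodic, and its modular eigenvalues form the group generated by the $s_k$. If $U$ is nontrivial, the centralizer is $L(\mathbb F_\infty)$. If $U$ is trivial, the algebra is $L(\mathbb F_{\dim U})$ with its trace. See [Sh] and [Dy].

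## 2. Words and word-length operators

Let $(\mathcal M,\varphi)=(\mathcal M_1,\varphi_1)*(\mathcal M_2,\varphi_2)$, where both states are almost periodic. **Throughout, $\{i,j\}=\{1,2\}$.** Put $M=\mathcal M^\varphi$ and $M_i=\mathcal M_i\cap M=\mathcal M_i^{\varphi_i}$. Let $E_i:\mathcal M\to\mathcal M_i$ be the state-preserving conditional expectation.

We regard $\mathcal M$ as a subspace of $H=L^2(\mathcal M,\varphi)$, with $\langle x,y\rangle=\varphi(y^*x)$. The modular objects are denoted by $\Delta$, $J$ and $\sigma_t$.

An element $d\in\mathcal M$ is *homogeneous of degree $\gamma$* if $\sigma_t(d)=\gamma^{\mathrm it}d$ for all $t$. In that case
$$\varphi(dy)=\gamma\,\varphi(yd)\qquad(y\in\mathcal M),\tag{1}$$
and right multiplication by $d$ extends to a bounded operator $R_d:\xi\mapsto\xi d$ on $H$. For $d\in M$ we have $R_d^*=R_{d^*}$ and $\|R_d\|\le\|d\|$.

The homogeneous elements of $\mathcal M_1$ and $\mathcal M_2$ generate a weakly dense $*$-algebra. Hence $\Delta$ is diagonalizable, and its eigenvalues are products of degrees that occur in $\mathcal M_1$ and $\mathcal M_2$.

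A *reduced word* is a nonempty product of letters taken alternately from $\mathcal M_1^\circ=\ker\varphi_1$ and $\mathcal M_2^\circ=\ker\varphi_2$. Let $H_i$ be the closed span of the reduced words whose first letter is in $\mathcal M_i^\circ$. Then
$$H=\mathbb C1\oplus H_1\oplus H_2,\qquad \mathcal M_i^\circ H_j\subset H_i.\tag{2}$$
An *$i$-sequence* is a norm-bounded, weakly null sequence $(x_n)$ in $\mathcal M$ such that $\operatorname{dist}(x_n,H_i)\to0$ in $H$.

**Lemma 1.** *If $(x_n)$ is an $i$-sequence and $d\in\mathcal M$, then $(x_nd)$ is an $i$-sequence.*

*Proof.* The elements $d$ for which this holds for all $i$-sequences form an algebra. This algebra is $\|\cdot\|_2$-closed in $\mathcal M$, since $\|x_nd\|_2\le\|x_n\|\,\|d\|_2$. So it suffices to treat a homogeneous element $d$ of $\mathcal M_1$ or $\mathcal M_2$. Then $R_d$ is bounded and maps $H_i$ into $\mathbb C1\oplus H_i$, and the scalar component $\varphi(x_nd)$ tends to $0$. ∎

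For $0<r<1$, give $\mathbb C^2$ the state for which the self-adjoint unitary $u=(1,-1)$ has mean $r$. Put
$$\widetilde{\mathcal M}=\mathcal M_1*(\mathcal M_2*\mathbb C^2),\qquad \alpha=\mathrm{id}*\operatorname{Ad}u.$$
We again write $\varphi$ for the free product state, which the automorphism $\alpha$ preserves. Let $E:\widetilde{\mathcal M}\to\mathcal M$ be the state-preserving expectation. With $u_1=1$ and $u_2=u$, define normal maps
$$T_i(x)=E(u_i\alpha(x))\qquad(x\in\mathcal M).$$

**Lemma 2.** *Each $T_i$ extends to a positive contraction on $H$ that commutes with left multiplication by $\mathcal M_i$. The map $T_i-rT_j$ sends bounded weakly null sequences in $\mathcal M$ to $i$-sequences. Moreover, $T_1\to1$ strongly as $r\to1$.*

*Proof.* The commutation follows from $u_i\alpha(a)=au_i$ for $a\in\mathcal M_i$.

Let $w$ be a reduced word with $k$ letters from $\mathcal M_2^\circ$. Then $\alpha(w)$ is $w$ with $2k$ copies of $u$ inserted, no two of them adjacent. Multiplying on the left by $u$ adds one copy if $w\in H_1$, and cancels one if $w\in H_2$.

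Expand each copy as $u=r+(u-r)$. Every term containing $u-r$ is a reduced word in the threefold free product, and $E$ kills it. Therefore
$$T_1w=r^{2k}w,\qquad T_2w=\begin{cases}r^{2k+1}w,&w\in H_1,\\ r^{2k-1}w,&w\in H_2,\end{cases}$$
while $T_1(1)=1$ and $T_2(1)=r1$.

Thus the $T_i$ act by scalars in $[0,1]$ on the orthogonal summands of the word decomposition of $H$, and $T_1\to1$ strongly. Also $T_i=rT_j$ on $H_j$, so the range of $T_i-rT_j$ lies in $\mathbb C1\oplus H_i$. This proves the remaining claim, because the scalar component of a weakly null sequence tends to $0$. ∎

## 3. Locating a rigid subfactor

**Proposition 3.** *Let $p\in M$ be a nonzero projection, and let $P\subset pMp$ be a w-rigid subfactor with $P'\cap pMp=\mathbb Cp$. Then there are $i\in\{1,2\}$, a II$_1$ factor $Q$ with $P\subset Q\subset pMp$, and a nonzero homogeneous partial isometry $x\in\mathcal M$ such that*
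$$x^*x\in Q,\qquad e:=xx^*\in M_i,\qquad xQx^*=eM_ie.$$
*The projection $x^*x$ can be taken in any prescribed II$_1$ subfactor of $Q$.*

*Proof.* Let $B\subset P$ be diffuse, rigid and quasi-regular.

**Step 1. Two ping-pong subspaces.** Define
$$K_i=\{\xi\in Hp:\ \operatorname{dist}(\xi b_n,H_i)\to0\text{ for every bounded weakly null sequence }(b_n)\text{ in }B\}.$$
These subspaces are closed and invariant under $\Delta^{\mathrm it}$. We claim that
$$\text{(a) }K_1\perp K_2,\qquad\text{(b) }\mathcal M_i^\circ K_j\subset K_i,\qquad\text{(c) }(K_i\cap\mathcal M)P\subset K_i.$$

Since $B$ is diffuse, it contains unitaries $b_n$ that tend weakly to $0$. For $\xi\in K_1$ and $\eta\in K_2$ we get $\langle\xi,\eta\rangle=\langle\xi b_n,\eta b_n\rangle\to0$. This is (a). Property (b) follows from (2).

For (c), take $x\in K_i\cap\mathcal M$ and $y\in P$. Since $K_i$ is closed, we may assume by quasi-regularity that $yB\subset\sum_{k=1}^mBy_k$. Let $(b_n)$ be bounded and weakly null in $B$, and write
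$$yb_n=\sum_k b_{k,n}y_k,\qquad b_{k,n}\in B.$$
The coefficients can be chosen bounded. This is the open mapping theorem, applied to the first coordinate map of the Banach space $\{(b,c_1,\dots,c_m)\in B^{m+1}:yb=\sum_k c_ky_k\}$.

Any subsequence has a further subsequence along which each $b_{k,n}$ converges weakly, say to $c_k$. Then $\sum_kc_ky_k=0$, so
$$xyb_n=\sum_k x(b_{k,n}-c_k)y_k.$$
By Lemma 1, this is an $i$-sequence along that further subsequence. Hence $xy\in K_i$.

**Step 2. Averaging.** The map $T_1=E\circ\alpha$ restricts to a unital, trace-preserving, completely positive map on $M$. Let $E_P:pMp\to P$ be the trace-preserving expectation. Apply rigidity to the maps $y\mapsto E_P(pT_1(y)p)$ on $P$, as $r\to1$. We can then fix $r<1$ such that
$$\varphi(\alpha(b)b^*)=\langle T_1b,b\rangle\ge\varphi(p)/2\qquad(b\in\mathcal U(B)).$$

Let $\mathcal C$ be the $\|\cdot\|_2$-closed convex hull of $\{\alpha(b)b^*:b\in\mathcal U(B)\}$. It lies in the unit ball of the tracial algebra $\widetilde{\mathcal M}^\varphi$. The maps $y\mapsto\alpha(b)yb^*$ are norm-preserving bijections of $\mathcal C$, so they fix its unique element $v$ of least $\|\cdot\|_2$-norm. Thus
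$$\alpha(b)v=vb\quad(b\in B),\qquad v=vp,\qquad\varphi(v)>0.$$

Define
$$F_i(x)=E(u_i\alpha(x)v)\qquad(x\in\mathcal M).$$
With $\alpha(b)b^*$ in place of $v$, this formula gives the operator $R_b^*T_iR_b$. So $F_i$ extends to a strong limit of convex combinations of such operators. Hence $F_i$ is a positive contraction on $H$ that commutes with $\mathcal M_i$. Also $F_1\ne0$, since $\langle F_1(1),1\rangle=\varphi(v)$.

Put $D_i=F_i-rF_j$. We claim that
$$D_iH\subset K_i.\tag{3}$$
Let $x\in\mathcal M$, and let $(b_n)$ be bounded and weakly null in $B$. Then $D_i(x)\in Hp$, and
$$D_i(x)b_n=E(z_nv),\qquad\text{where } z_n=(u_i-ru_j)\alpha(xb_n).$$
Since $(z_n)$ is bounded, the set of $v'\in\mathcal C$ with $\operatorname{dist}(E(z_nv'),H_i)\to0$ is closed and convex. It contains each $\alpha(b)b^*$, because
$$E(z_n\alpha(b)b^*)=\big[(T_i-rT_j)(xb_nb)\big]\,b^*$$
is an $i$-sequence by Lemmas 2 and 1. So it contains $v$, which proves (3).

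**Step 3. The top of the spectrum.** The operators $D_1$ and $D_2$ are self-adjoint. By (3) they vanish on $K_1^\perp$ and $K_2^\perp$, respectively.

From now on, fix $i$ with $\|F_i\|\ge\|F_j\|$, so that $F_i\neq 0$. By (a), $D_j$ vanishes on $K_i$. Since $(1-r^2)F_i=D_i+rD_j$, the subspace $K_i$ is invariant under $F_i$, and therefore reduces it. On $K_i^\perp$ we have $F_i=rF_j$, so
$$\|F_i|_{K_i^\perp}\|\le r\|F_i\|<\|F_i\|.$$
The spectral subspace of $F_i$ for the interval $(r\|F_i\|,\|F_i\|]$ is therefore nonzero and contained in $K_i$. It is $\mathcal M_i$-invariant, because $F_i$ commutes with $\mathcal M_i$. Consequently
$$L:=\{\xi\in H:\mathcal M_i\xi\subset K_i\}\ne0.$$

The subspace $L$ is closed and invariant under $\mathcal M_i$ and $\Delta^{\mathrm it}$. It satisfies
$$\langle y\xi,\eta\rangle=\langle E_i(y)\xi,\eta\rangle\qquad(y\in\mathcal M,\ \xi,\eta\in L).\tag{4}$$
This is trivial for $y\in\mathcal M_i$. By linearity and normality, it remains to consider $y=awa'$, where $a,a'\in\mathcal M_i$ and $w$ is a reduced word that begins and ends in $\mathcal M_j^\circ$. Then $E_i(y)=0$. Repeated use of (b) gives $wK_i\subset K_j$, so $\langle wa'\xi,a^*\eta\rangle=0$ by (a).

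**Step 4. A bounded vector.** Since $\Delta$ is diagonalizable, there are $\gamma>0$ and $0\ne\xi\in L$ with $\Delta\xi=\gamma\xi$. The functional $y\mapsto\langle y\xi,\xi\rangle$ is invariant under $\sigma_t$, and hence under the expectation onto $M$. By (4) it is also invariant under $E_i$. So it equals $\varphi(hE_{M_i}(\cdot))$ for some $h\in L^1(M_i)_+$, where $E_{M_i}$ is the state-preserving expectation onto $M_i$.

Choose $C$ so large that $\eta=1_{[0,C]}(h)\xi$ is nonzero. Then $\eta\in L$, $\Delta\eta=\gamma\eta$, and
$$\|y\eta\|_2^2\le C\|y\|_2^2\qquad(y\in\mathcal M).$$
Thus $y\mapsto y\eta$ extends to an operator in $\mathcal M'=J\mathcal MJ$, say $Jz^*J$ with $z\in\mathcal M$. Evaluating at $1$ gives $\eta=\Delta^{1/2}z$, so $z=\gamma^{-1/2}\eta$. It follows that
$$X:=\{x\in L\cap\mathcal M: x\text{ is homogeneous of degree }\gamma\}$$
is a nonzero subspace of $\mathcal Mp$.

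**Step 5. The factor $Q$.** We have
$$M_iXP\subset X,\qquad XX^*\subset M_i.\tag{5}$$
The first inclusion follows from (c) and the definition of $L$. For the second, take $x,x'\in X$ and $y\in\ker E_i$. By (1) and (4),
$$\varphi(yxx'^*)=\gamma\langle yx,x'\rangle=0.$$
So $xx'^*$ lies in $\mathcal M_i$, and it has degree $1$.

By (5), the span of $X^*X$ is a $*$-subalgebra of $pMp$ and a $P$-bimodule. Let $Q$ be its weak closure, with unit $q\neq0$. For $y\in P$ we have $qy,yq\in Q$, so $qy=qyq=yq$. Since $P'\cap pMp=\mathbb Cp$, this forces $q=p$, and hence $P\subset Q$. The centre of $Q$ then lies in $P'\cap pMp$, so $Q$ is a II$_1$ factor.

Take $0\ne z\in X$ and $0<\varepsilon<\|z\|^2$. Let $g(s)=s^{-1/2}$ for $s\ge\varepsilon$ and $g(s)=0$ otherwise. By (5), $x=g(zz^*)z$ is a nonzero partial isometry in $X$. It satisfies $xQx^*\subset M_i$ and $x^*M_ix\subset Q$, which gives the three stated relations.

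Finally, $x$ may be replaced by $xw$ for any unitary $w\in Q$. Projections of equal trace in $Q$ are unitarily conjugate, so the last assertion follows. ∎

## 4. Proof of Theorem A

Take $(\mathcal M_1,\varphi_1)=(N,\tau)$ and $(\mathcal M_2,\varphi_2)=(\mathcal A,\psi)$.

**Lemma 4.** *Let $x\in\mathcal M$, and let $f\in N$ be a nonzero projection. Suppose that for every unitary $b\in fNf$ there is a contraction $a\in N$ with $axb=x$. Then $x\in N$.*

*Proof.* Let $W$ be the closed span of the reduced words that begin and end in $\mathcal M_2^\circ$. As an $N$-bimodule,
$$H\ominus L^2(N)\cong L^2(N)\otimes W\otimes L^2(N).$$
Choose unitaries $b_n\in fNf$ that tend weakly to $0$, and corresponding contractions $a_n$. Then $\langle a_n\xi b_n,\eta\rangle\to0$ for elementary tensors $\xi,\eta$, and hence for all $\xi,\eta\in H\ominus L^2(N)$. The vector $\xi=x-E_1(x)$ satisfies $a_n\xi b_n=\xi$, so $\xi=0$. ∎

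With $f=1$, the lemma gives $N'\cap M=\mathbb C$. Hence $M$ is a II$_1$ factor.

**The inclusion $\Gamma\subset\mathcal F(M)$.** Each modular eigenvalue $\gamma$ of $\psi$ is the degree of a nonzero element of $\mathcal A$, and hence of its polar part $x$. Conjugation by $x$ is an isomorphism between the corners of $M$ given by $x^*x$ and $xx^*$. By (1), $\varphi(xx^*)=\gamma\varphi(x^*x)$. So $\gamma\in\mathcal F(M)$.

**In this setting, Proposition 3 always gives $i=1$.** Arrange that $x^*x\in P$. Then $xPx^*\subset eM_ie$ is isomorphic to a corner of $P$, so it is w-rigid by (F2). By (F3), this is impossible for $M_2=\mathcal A^\psi$.

**The inclusion $\mathcal F(M)\subset\Gamma\mathcal F(N)$.** Both sides are groups, so it suffices to consider $t\in\mathcal F(M)$ with $t\le1$. Choose an isomorphism $\theta:M\to pMp$, where $\varphi(p)=t$.

Apply Proposition 3 to $P=\theta(N)$. We obtain a factor $Q\supset\theta(N)$, a partial isometry $x$ of some degree $\gamma\in\Gamma$, and nonzero projections $e,f\in N$ such that
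$$x^*x=\theta(f),\qquad xx^*=e,\qquad xQx^*=eNe.$$
By (1),
$$\tau(e)=\gamma\,\varphi(\theta(f))=\gamma t\,\tau(f).\tag{6}$$
Put $P_1=f\theta^{-1}(Q)f$. Then $fNf\subset P_1\subset fMf$ and $P_1\cong eNe$. We show that $P_1=fNf$.

The factor $P_1$ is w-rigid by (F2). Its relative commutant in $fMf$ lies in $(fNf)'\cap fMf=(N'\cap M)f=\mathbb Cf$. So Proposition 3 applies to $P_1$. It gives a nonzero partial isometry $x_1$ with
$$f_1:=x_1^*x_1\in fNf,\qquad x_1P_1x_1^*\subset N.$$
For a unitary $b\in f_1Nf_1$, the contraction $a=x_1b^*x_1^*$ lies in $N$ and satisfies $ax_1b=x_1$. By Lemma 4, $x_1\in N$. Hence $f_1P_1f_1\subset N$.

Choose finitely many partial isometries $w_k\in fNf_1$ with $\sum_kw_kw_k^*=f$. For every $y\in P_1$,
$$y=\sum_{k,l}w_k(w_k^*yw_l)w_l^*\in N.$$
Thus $fNf=P_1\cong eNe$. By (6), $\gamma t\in\mathcal F(N)$, so $t\in\Gamma\mathcal F(N)$. ∎

## 5. Proof of Theorem B

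Let $U_t$ be the direct sum, over $s\in S$, of the planar rotations through $t\log s$. Let $(\mathcal A,\psi)$ be the associated free Araki–Woods algebra, and put $(\mathcal M,\varphi)=(L(G),\tau)*(\mathcal A,\psi)$. By (F1), (F3) and (F4), Theorem A applies. So $M=\mathcal M^\varphi$ is a II$_1$ factor with $\mathcal F(M)=S$.

It remains to write $M$ as a crossed product, which we do by a standard identification. Let $\lambda_g$ be the canonical unitaries of $L(G)$, and let $\mathcal N$ be generated by the algebras $\lambda_g\mathcal A\lambda_g^*$. If $a_1,\dots,a_m\in\ker\psi$ and $g_k\ne g_{k+1}$ for all $k$, then
$$(\lambda_{g_1}a_1\lambda_{g_1}^*)\cdots(\lambda_{g_m}a_m\lambda_{g_m}^*)\lambda_g$$
is a reduced word for every $g\in G$, so $\varphi$ vanishes on it. Hence the algebras $\lambda_g\mathcal A\lambda_g^*$ are free, and $\varphi(\mathcal N\lambda_g)=0$ for $g\ne1$. Therefore
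$$(\mathcal N,\varphi)\cong\mathop{*}_{g\in G}(\mathcal A,\psi),\qquad\mathcal M=\mathcal N\rtimes G,$$
where $G$ permutes the free factors.

The modular group preserves $\mathcal N$ and fixes every $\lambda_g$. Comparing Fourier coefficients gives $M=\mathcal N^\varphi\rtimes G$.

By (F4), $\mathcal N$ is the free Araki–Woods algebra of $\bigoplus_GU$. Since $G$ is infinite, $\mathcal N^\varphi\cong L(\mathbb F_\infty)$, including when $S=\{1\}$. ∎

The action on $\mathcal N$ is the free Bogoliubov shift of a multiple of the regular representation. This is the action used in [Ho, Corollary 5.9].
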